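\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{On multiple-choice hashing, limited independence, and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-wise independent hash function gives each of $n$ keys $d\ge2$ possible cells. We determine how large $k$ must be for the classical multiple-choice schemes to work. The worst-case maximum load of the greedy $d$-choice scheme is of order $\log\log n+n^{\Theta(1/k)}$. Thus no constant $k$ suffices, and the independence needed for load $O(\log\log n)$ is $\Theta(\log n/\log\log\log n)$; the best sufficient degree known before was $O(\log n)$. For cuckoo hashing with two tables of size $n/\lambda$ the threshold is $k=(\ln n+O(\ln\ln n))/\ln(1/\lambda)$. We also confirm the satisfiability threshold for $k$-wise independent clauses predicted by Caragiannis, Gravin, and Jiang. These questions can be stated as multistochastic Monge--Kantorovich problems. The lower bounds come from exchanging measures with the same projections. They concern jointly $k$-wise independent choices. The upper bounds also cover $d$ functions drawn independently of each other.
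\end{abstract}

\maketitle

\section{Introduction}

This paper is about the amount of independence that hashing with several choices requires.

Suppose that $n$ keys are to be stored in about $n$ cells, and that key $i$ may use one of the cells $h_1(i),\dots,h_d(i)$. The \emph{greedy scheme} takes the keys one by one and puts each into a least loaded cell among its choices. For fully random choices the maximum load is $\log_d\ln n+\Theta(1)$ \cite{ABKU}, against $\Theta(\log n/\log\log n)$ for a single choice. In \emph{cuckoo hashing} \cite{PR} there are two tables, keys may be moved, and every cell holds at most one key.

The standard substitute for full randomness is $k$-wise independence. We use the term for the function $h=(h_1,\dots,h_d)$: its values at any $k$ keys are independent and uniform. Up to a factor $d$ in $k$, this is the same as $k$-wise independence of the $dn$ individual choices. It holds when one $k$-wise independent hash value is cut into $d$ pieces. It also holds in the narrower model of \emph{independent draws}, common in the literature, where $h_1,\dots,h_d$ are each $k$-wise independent and are independent of each other.

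Three lines of earlier work meet here.

1) Hashing with limited independence.

The required $k$ is known for linear probing and min-wise hashing \cite{PT}. With one choice and constant $k$ the maximum load can be of order $n^{1/k}$ \cite{KS}. For the greedy scheme $k=O(\log n)$ suffices, by V\"ocking's witness trees \cite{V}. According to the accounts in \cite{Chen}, \cite{DKRT}, later work has relied on special families of functions instead of lowering $k$. We know of no earlier lower bound for this scheme that excludes all constant $k$.

For cuckoo hashing $k=O(\log n)$ suffices as well \cite{PR}, and the true order is a long-standing question \cite{M}. The closest work is by Cohen and Kane \cite{CK}, who showed that two independent draws from $5$-wise independent families may fail. As far as we recall, their manuscript also discusses jointly chosen pairs. For two-table cuckoo hashing we therefore claim no priority for the order $\log n$, only for the sharp constant and the width of the window.

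2) Random structures with $k$-wise independent parts.

Graphs and Boolean functions under $k$-wise independence were studied in \cite{AN}, \cite{BGP}. Caragiannis, Gravin, and Jiang \cite{CGJ} proved that $c\,m^{1-1/k}$ random $3$-clauses on $m$ variables are likely to be satisfiable whenever the clauses are $k$-wise independent. They gave an informal argument, based on dense hypergraphs of large girth, that this order is the right one. We use such hypergraphs too.

3) The multistochastic Monge--Kantorovich problem.

Gladkov, Kolesnikov, and Zimin \cite{GKZ} studied the optimization of a cost over measures on an $n$-fold product with prescribed $k$-dimensional projections; see \cite{GK} for recent work. They solved the case $n=3$, $k=2$ with cost $xyz$ and uniform projections. Their proof first averages a measure over symmetries which preserve the cost. It then moves mass from the subcubes of one parity to those of the other, which changes the cost and leaves the projections intact. A dual function certifies optimality.

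Finding the worst $k$-wise independent hash function is a problem of this type, and the small example below uses the same exchange of parities. Our main result (Theorems \ref{lower} and \ref{upper}) is that for $2\le k\le\ln n$ the worst-case maximum load of the greedy scheme lies between
$$
c\,n^{1/(16k)}\qquad\text{and}\qquad \log_d k+C\,n^{6/k}.
$$
The lower bound holds for every way of placing the keys, even with all choices known in advance. So for constant $k$, several choices improve on one choice by at most a constant factor in the exponent. The load $O(\log\log n)$ is guaranteed exactly from
$$
k=\Theta\Bigl(\frac{\log n}{\log\log\log n}\Bigr)
$$
onwards. In Section 6 we locate the threshold for cuckoo hashing up to an additive $O(\log\log n)$, and in Section 7 we prove the prediction of \cite{CGJ}.

A small example shows the role of parity. Take vertices $(i,b)$ with $0\le i\le\ell$, $b\in\{0,1\}$, and bits $\xi_1,\dots,\xi_\ell$. For every $i\ge1$ and $b$, let one key join $(i-1,b)$ to $(i,b\oplus\xi_i)$. This gives two disjoint paths, and the one starting at $(0,0)$ ends at $(\ell,\xi_1\oplus\dots\oplus\xi_\ell)$. The uniform measures on the sets
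$$
\xi_1\oplus\dots\oplus\xi_\ell=0,\qquad \xi_1\oplus\dots\oplus\xi_\ell=1
$$
give the same law to any $\ell-1$ keys. Now take three such ladders, and identify their three vertices $(0,0)$ and also their three vertices $(\ell,0)$. Odd parities produce two trees. Even parities produce three paths with common ends, which have more keys than cells. A sparse random graph has many tree components of logarithmic size, and they can be traded for this obstruction. Section 3 develops a general form of the trade. Related switchings are known in graph reconstruction \cite{SW} and in the Cai--F\"urer--Immerman construction \cite{CFI}.

Our lower bounds use dependence between $h_1,\dots,h_d$, and we prove no lower bound for independent draws. For the greedy scheme with two tables the narrower model is in fact better: $k=\lceil\ln n/\ln\ln n\rceil$ suffices there (Theorem \ref{indep}). Its exact thresholds remain open and are discussed in Section 8.

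\section{Multistochastic formulation. Basic properties.}

The keys are $1,\dots,n$. The $j$-th choice lies in a table $V_j$ of $m$ cells, where the tables either all coincide or are pairwise disjoint. Put $X=V_1\times\dots\times V_d$. A hash function is a point $x=(x_1,\dots,x_n)\in X^n$, and $\mu$ is the uniform measure on $X^n$.

{\bf Assumption I.} Except in Section 7, $d\ge2$ is fixed, $\lambda=n/m$ stays in a fixed compact subset of $(0,\infty)$, and $n$ is large. The positive constants $c,C,C_0,r$ depend only on $d$ and this subset. The values of $c$ and $C$ may change from line to line.

\begin{definition}
$\PP_k$ is the set of probability measures on $X^n$ which have the same projections as $\mu$ onto every $k$ coordinates.
\end{definition}

Thus $\PP_k$ consists of the $(n,k)$-stochastic measures of \cite{GKZ} with uniform projections. A member of $\PP_k$ extends to a $k$-wise independent function on any larger universe of keys: give the other keys independent uniform values. For an undesirable event $E$ the primal problem is
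$$
\pi(E)\to\max,\qquad \pi\in\PP_k .
$$
We need only the easy half of duality. If $F\ge\mathbf 1_E$ is a sum of functions, each depending on at most $k$ keys, then
\begin{equation}\label{dual}
\pi(E)\le\int F\,d\pi=\int F\,d\mu\qquad\text{for all }\pi\in\PP_k .
\end{equation}

A \emph{system} is a finite family of edges, each edge being an ordered $d$-tuple of vertices. In Section 7 edges also carry labels. Isomorphisms preserve positions and labels. A system has no isolated vertices; $|G|$ is its number of edges and $V(G)$ its vertex set. We write $G+G'$ for the disjoint union. A point $x$ defines the system $G(x)$ whose edges are the keys and whose vertices are cells.

A system is \emph{$d$-partite} if every vertex occurs in only one position. A cycle of length $\ell\ge2$ in such a system consists of distinct edges $e_i$ and distinct vertices $v_i\in e_i\cap e_{i+1}$, $i\in\mathbb Z/\ell$. The girth is the least length of a cycle. A \emph{tree} is a connected $d$-partite system without cycles; if it has $t$ edges, it has $(d-1)t+1$ vertices.

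Let $\Gamma$ be the group generated by permutations of the keys and by permutations of the cells which preserve each table. It preserves $\mu$. Two points lie in one orbit if and only if their systems are isomorphic. Denote by $\tau_x$ the uniform measure on the orbit of $x$, so that $\mu=\int\tau_x\,d\mu(x)$.

\section{Competitors}

Let $N(H,G)$ be the number of sets of edges of $G$ which form a system isomorphic to $H$.

\begin{definition}
Two systems are \emph{$k$-competitors}, written $G\approx_kG'$, if $N(H,G)=N(H,G')$ for all $H$ with $|H|\le k$.
\end{definition}

\begin{lemma}\label{sym}
If $G(x)\approx_kG(x')$, then $\tau_x$ and $\tau_{x'}$ have the same projections onto any $j\le k$ coordinates.
\end{lemma}

\begin{proof}
The projection of $\tau_x$ is invariant under permutations of these $j$ keys and of the cells in each table. Hence it is uniform on every isomorphism class. The class of $H$ has mass $N(H,G(x))/\binom nj$.
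\end{proof}

The next lemma is the counting argument of Whitney and Kocay \cite{W}, \cite{Ko}.

\begin{lemma}\label{conn}
If $N(H,G)=N(H,G')$ for all connected $H$ with $|H|\le k$, then $G\approx_kG'$. In particular, $G\approx_kG'$ implies $G+G''\approx_kG'+G''$.
\end{lemma}

\begin{proof}
We use induction on the number $s$ of components $H_1,\dots,H_s$ of $H$. Sorting tuples of copies of $H_1,\dots,H_s$ by the type of their union gives
$$
\prod_{i=1}^sN(H_i,G)=\sum_{H'}a(H')N(H',G),
$$
with coefficients independent of $G$. Here $a(H)>0$, and every other $H'$ with $a(H')\ne0$ has at most $k$ edges and fewer than $s$ components. So $N(H,G)$ is determined by the connected counts. These are additive under disjoint unions, which gives the second claim.
\end{proof}

Let $B$ be a system. For a nonempty connected set $T$ of its edges, let $\partial T$ be the set of the other edges which meet $V(T)$. If $|T|\le k$, put
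$$
c_T=\sum_{R\subset\partial T,\ |R|\le k-|T|}(-1)^{|R|}.
$$
This is the number of even points minus the number of odd points in a Hamming ball of the cube $\{0,1\}^{\partial T}$. Define the disjoint unions
\begin{equation}\label{PQ}
P=\sum_{c_T>0}c_T\,T,\qquad Q=B+\sum_{c_T<0}|c_T|\,T .
\end{equation}

\begin{proposition}\label{parity}
$P\approx_kQ$. If $B$ is $d$-partite and has girth greater than $k$, then all components of $P$ are trees with at most $k$ edges. If all degrees in $B$ are at most $\Delta$, then $|P|=|Q|\le|B|(4d\Delta)^{2k}$.
\end{proposition}

\begin{proof}
Let $F$ be a connected set of edges with $1\le|F|\le k$. A set of edges contains $F$ if and only if one of its components does, and that component is unique. So for $y\in\{0,1\}^B$
$$
\prod_{e\in F}y_e=\sum_{\substack{T\supset F\\ T\text{ connected}}}\ \prod_{e\in T}y_e\prod_{e\in\partial T}(1-y_e).
$$
Both sides are multilinear, hence equal as polynomials. Discard the monomials of degree greater than $k$ and set all $y_e=1$. This gives
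$$
1=\sum_{T\supset F,\ |T|\le k}c_T .
$$
Summing over the copies $F$ of a connected system $H$ with $|H|\le k$, we get $N(H,B)=\sum_Tc_TN(H,T)$. Lemma \ref{conn} now yields $P\approx_kQ$, and in particular $|P|=|Q|$. The claim about trees is immediate.

Every connected set of at most $k$ edges is the set visited by a walk of $2k$ steps, in which each step stays put or moves to an intersecting edge. So there are at most $|B|(d\Delta)^{2k}$ such sets. Each equals $T\cup R$ for at most $2^k$ pairs $(T,R)$. Therefore $|P|\le k\,2^k|B|(d\Delta)^{2k}$.
\end{proof}

It follows that any small system of large girth can be hidden in a $k$-wise independent hash function.

\begin{theorem}\label{plant}
There is a constant $C_0\ge4d$ with the following property. Let $B$ be a nonempty $d$-partite system with girth greater than $k$ and degrees at most $\Delta$, and suppose that
$$
|B|(C_0\Delta)^{2k}\le n^{1/4}.
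$$
Then there is $\pi\in\PP_k$ under which $G(x)$ contains a copy of $B$ with probability at least $1-e^{-\sqrt n}$.
\end{theorem}

\begin{proof}
The hypothesis gives $k\le\ln n$, and $|P|=|Q|\le n^{1/4}$ in \eqref{PQ}. Let $T$ be a component of $P$, with $t\le k$ edges and $v=(d-1)t+1$ vertices. It has at most $t\Delta^{t-1}$ automorphisms, since an automorphism can be chosen edge by edge in a connected order. Under $\mu$, the expected number of components of $G(x)$ isomorphic to $T$ is therefore at least
$$
\frac{(n/2)^t\,(m/2)^v\,m^{-dt}\,(1-v/m)^{dn}}{t\Delta^{t-1}}\ge n(C_0\Delta)^{-k}\ge n^{7/8},
$$
if $C_0$ is large enough. Changing one key changes this number by at most $d+1$. By McDiarmid's bounded differences inequality, the number is at least $n^{7/8}/2$ except with probability $e^{-cn^{3/4}}$. In the same way, each table has at least $cn$ cells chosen by no key, except with probability $e^{-cn}$.

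Call $x$ good if all these bounds hold. There are at most $n^{1/4}$ types $T$, so good points have measure at least $1-e^{-\sqrt n}$. For good $x$, some components of $G(x)$ together form a copy of $P$. Reassign their keys so that they form a copy of $Q$ on cells that were previously unused, and call the result $\Phi(x)$. For the other points put $\Phi(x)=x$.

By Proposition \ref{parity} and Lemma \ref{conn}, $G(\Phi(x))\approx_kG(x)$ for all $x$. By Lemma \ref{sym}, the measure
$$
\pi=\int\tau_{\Phi(x)}\,d\mu(x)
$$
has the same $k$-dimensional projections as $\int\tau_x\,d\mu(x)=\mu$. If $x$ is good, every point in the orbit of $\Phi(x)$ contains $B$.
\end{proof}

\section{Balanced allocations. Primal problem.}

An \emph{allocation} puts every key into one of its cells.

\begin{theorem}\label{lower}
For every $k\ge1$ there is $\pi\in\PP_k$ under which, with probability at least $1-e^{-\sqrt n}$, every allocation has maximum load at least $c\,n^{1/(16k)}$.
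\end{theorem}

We need a dense system of large girth. The following greedy construction is in the spirit of Erd\H os and Sachs \cite{ES}.

\begin{lemma}\label{girth}
For all $k,\Delta\ge1$ there is a nonempty $d$-partite system $B$ with girth greater than $k$ and degrees at most $\Delta$ such that
$$
\frac{\Delta}{2d}\,|V(B)|\le|B|\le2(d\Delta)^{k+1}.
$$
\end{lemma}

\begin{proof}
Take $d$ parts of $N=2d(d\Delta)^k$ vertices each. Let $B$ be a maximal $d$-partite system on them with the required girth and degrees. At most $(d\Delta)^k$ vertices lie within distance $k$ of a given vertex.

Suppose each part has at least $N/2$ vertices of degree less than $\Delta$. Then we can choose one such vertex from each part, at pairwise distances greater than $k$, and add them as an edge. This contradicts maximality. So some part has more than $N/2$ vertices of degree $\Delta$. Hence $\Delta N/2\le|B|\le\Delta N$, while $|V(B)|\le dN$.
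\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $\Delta=\lfloor n^{1/(16k)}/C_0\rfloor$. If $\Delta=0$, the claim holds because the load is at least $1$. Otherwise take $B$ from Lemma \ref{girth}. Then
$$
|B|(C_0\Delta)^{2k}\le(C_0\Delta)^{4k}\le n^{1/4},
$$
and Theorem \ref{plant} applies. The keys of a copy of $B$ must be stored in its vertices, so some cell receives at least $\Delta/(2d)$ keys.
\end{proof}

The same construction defeats the usual variants of cuckoo hashing, with more tables, larger cells, or a stash for keys that do not fit.

\begin{corollary}
For every $b\ge1$ there is $c_b>0$ such that for $k\le c_b\ln n$ some $\pi\in\PP_k$ has the following property. With probability at least $1-e^{-\sqrt n}$, cells of capacity $b$ can hold at most $n-n^{1/8}$ of the keys.
\end{corollary}

\begin{proof}
Apply Theorem \ref{plant} to $\lceil n^{1/8}\rceil$ disjoint copies of the system from Lemma \ref{girth} with $\Delta=2d(b+1)$. Each copy has a key that does not fit.
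\end{proof}

\section{Balanced allocations. Dual problem.}

In this section ties in the greedy scheme may be broken in any way.

\begin{theorem}\label{upper}
Let $2\le k\le\ln n$ and $\pi\in\PP_k$. With probability at least $1-2/n$, the greedy scheme has maximum load at most $\log_dk+C\,n^{6/k}$.
\end{theorem}

Since $\PP_k$ decreases with $k$, Theorems \ref{lower} and \ref{upper} together give the threshold.

\begin{corollary}
If $k\ge7\ln n/\ln\ln\ln n$, then for every $\pi\in\PP_k$ the greedy scheme has maximum load at most $(1+o(1))\log_d\ln n$ with probability $1-O(1/n)$. If $k\le\ln n/(17\ln\ln\ln n)$, then for some $\pi\in\PP_k$ it has maximum load at least $c(\ln\ln n)^{17/16}$ with probability $1-O(1/n)$.
\end{corollary}

\subsection{Sparsity and heights.}

Call $x$ \emph{sparse} if for every $j\le k$, any $j$ keys together have at least $(d-1)j-r$ different cells among their choices.

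\begin{lemma}\label{sparse}
If the constant $r$ is large enough, $k\le\ln n$, and $\pi\in\PP_k$, then $x$ is sparse with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
Use \eqref{dual} with the number of pairs consisting of $j\le k$ keys and a set of $v=(d-1)j-r-1\ge1$ cells which contains all their choices. For a given $j$ its mean is at most
$$
\binom{dm}{v}\binom nj\Bigl(\frac vm\Bigr)^{dj}\le(ed)^v\Bigl(\frac{e\lambda v}{j}\Bigr)^j\Bigl(\frac vm\Bigr)^{r+1}\le C^j\Bigl(\frac{dk}{m}\Bigr)^{r+1}.
$$
Here $C$ does not depend on $r$, and $j\le\ln n$. So the sum over $j$ is at most $1/n$ for large $r$.
\end{proof}

Fix an integer $D\ge1$. A cell is \emph{heavy} if at least $D$ keys have it among their choices. The \emph{heavy system} consists of the keys all of whose choices are heavy. The \emph{height} of a key is the load of its cell just after its insertion. All choices of a key of height $i$ have load at least $i-1$. In particular, every key of height greater than $D$ belongs to the heavy system.

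The next lemma is a variant of the deterministic bounds by component size and density in \cite{RRW}, \cite{DKRT}. The idea of passing to vertices of large degree also appears in \cite{DKRT}.

\begin{lemma}\label{height}
Let $x$ be sparse, let $K$ be a component of the heavy system, and let $i_0>D$. If at most $k$ keys of $K$ have height at least $i_0$, then all heights in $K$ are at most $i_0+\lceil\log_dk\rceil+r$.
\end{lemma}

\begin{proof}
Let $S_i$ be the number of keys of $K$ of height at least $i$, where $i\ge i_0$. A cell of $V(K)$ with final load at least $i$ contains exactly one key of height $i$, and this key belongs to $K$. So there are $S_i-S_{i+1}$ such cells. They include all choices of the $S_{i+1}\le k$ keys of $K$ of greater height. By sparsity,
$$
(d-1)S_{i+1}-r\le S_i-S_{i+1},\qquad\text{that is,}\qquad S_{i+1}\le\frac{S_i+r}{d}.
$$
By induction $S_{i_0+j}\le r+kd^{-j}$, which is at most $r+1$ for $j=\lceil\log_dk\rceil$. On the other hand, a key of height $L\ge i$ in $K$ forces $S_i\ge L-i+1$.
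\end{proof}

\subsection{Solution to the dual problem.}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $s=\lfloor k/2\rfloor\ge k/3$. Let $F(x)$ be the number of pairs $(Y,Z)$ of disjoint sets of $s$ keys each, such that $Y$ is connected and every key of $Z$ meets $V(Y)$. This is a sum of functions of at most $k$ keys.

If $Y$ is connected, there is a spanning tree on its keys in which adjacent keys share a cell. There are $s^{s-2}$ trees, and each has this property with probability at most $(d^2/m)^{s-1}$. A further key meets $V(Y)$ with probability at most $d^2s/m$. Hence
\begin{equation}\label{meanF}
\int F\,d\mu\le\binom ns s^{s-2}\Bigl(\frac{d^2}{m}\Bigr)^{s-1}\binom ns\Bigl(\frac{d^2s}{m}\Bigr)^s\le n\,C^s .
\end{equation}
With this $C\ge1$, set $A=Cn^{2/s}$ and $D=\lceil d(r+1)(A+1)\rceil$.

Suppose that $x$ is sparse and that some component of the heavy system has at least $s$ keys. Choose a connected set $Y$ of $s$ keys in it. Then
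$$
|V(Y)|\ge\max(1,s-r)\ge\frac{s}{r+1}.
$$
All these cells are heavy, so at least $D|V(Y)|/d\ge(A+1)s$ keys meet $V(Y)$. At least $As$ of them are outside $Y$, whence $F(x)\ge\binom{\lceil As\rceil}{s}\ge A^s$. By \eqref{dual} and \eqref{meanF}, this situation has probability at most $n(C/A)^s=1/n$.

So with probability at least $1-2/n$, the point $x$ is sparse and all components of the heavy system have fewer than $s$ keys. Lemma \ref{height} with $i_0=D+1$ finishes the proof, because $D=O(n^{6/k})$.
\end{proof}

\subsection{Independent draws.}

When the two functions are independent, one of them can be frozen, an approach we associate with \cite{CK}. The degrees in its table then cost no independence of the other function.

\begin{theorem}\label{indep}
Let $d=2$, let the tables be disjoint, and put $k=\lceil\ln n/\ln\ln n\rceil$. If $h_1$ and $h_2$ are independent of each other and each is $k$-wise independent, then the greedy scheme has maximum load at most $(1+o(1))\log_2\ln n$ with probability $1-o(1)$.
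\end{theorem}

For the same $k$, Theorem \ref{lower} gives a member of $\PP_k$ with load at least $(\ln n)^{1/17}$.

\begin{proof}
Call the cells of $V_1$ left and those of $V_2$ right. Put
$$
D=\Bigl\lceil\frac{14\ln\ln n}{\ln\ln\ln n}\Bigr\rceil,\qquad M=\lceil\ln^3n\rceil,\qquad j=\lfloor k/4\rfloor .
$$
The probability that some left cell has degree at least $M$ is at most
$$
m\binom nk m^{-k}\Big/\binom Mk\le m(e\lambda/M)^k=o(1).
$$
Let $\gamma m$ be the number of keys whose left cell is heavy. As $D\le k$, we have $\E\gamma\le\lambda^D/(D-1)!\le\ln^{-13}n$. So with probability $1-o(1)$ all left degrees are below $M$ and $\gamma\le\ln^{-12}n$. Fix such an $h_1$.

Suppose a component of the heavy system has at least $j$ left cells. Then there is a tree on $j$ heavy left cells together with, for each of its edges, two keys with equal $h_2$-values, one from each end. For cells of degrees $w_1,\dots,w_j$, the weighted Cayley formula gives $w_1\cdots w_j(w_1+\dots+w_j)^{j-2}$ choices of the tree and the pairs of keys. The $j-1$ pairs form a forest on at most $k$ keys, so they all collide with probability $m^{1-j}$. The total probability is at most
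$$
\frac{(\gamma m)^j}{j!}\,(jM)^j\,m^{1-j}\le m(eM\gamma)^j\le m(\ln n)^{-8j}=o(1).
$$

The law of $(h_1,h_2)$ belongs to $\PP_k$. We may therefore assume that $x$ is sparse and that each component $K$ of the heavy system has fewer than $j$ left cells. Let $K'$ consist of the keys of $K$ which share their right cell with another key of $K$.

We claim that $|K'|\le2(j+r)$. Otherwise, adding right cells one at a time and truncating the last one, we find $N\in\{2(j+r)+1,\,2(j+r)+2\}$ keys of $K'$, each sharing its right cell with another of them. They have at most $j+N/2<N-r$ cells. Since $N\le k$, this contradicts sparsity.

Finally, let a key of $K$ have height at least $D+3$. Its right cell holds keys of heights $D+1$ and $D+2$, both in $K$, so the key belongs to $K'$. Thus Lemma \ref{height} applies with $i_0=D+3$.
\end{proof}

\section{Sharp threshold for cuckoo hashing}

Here $d=2$, the tables are disjoint, and $\lambda$ stays in a compact subset of $(0,1)$. The system $G(x)$ is a bipartite multigraph. Let $E$ be the event that there is no allocation of maximum load $1$. By Hall's theorem, $E$ occurs if and only if some set of keys has fewer cells than keys.

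\begin{theorem}\label{cuckoo}
{\rm(i)} For every $k\ge2$ and $\pi\in\PP_k$, we have $\pi(E)\le C(n\lambda^k+1/n)$.

{\rm(ii)} If $n\lambda^k\ge\ln^{22}n$, there is $\pi\in\PP_k$ with $\pi(E)=1-o(1)$.

In particular, $\max_{\pi\in\PP_k}\pi(E)$ passes from $1-o(1)$ to $o(1)$ at
$$
k=\frac{\ln n+O(\ln\ln n)}{\ln(1/\lambda)} .
$$
\end{theorem}

\subsection{The dual bound.}

Part (i) is the standard count of obstructions \cite{PR}, \cite{DM}, which we include to exhibit the constant.

A minimal set of keys with fewer cells than keys is one of three graphs: three paths with common ends, two cycles with one common vertex, or two cycles joined by a path. Each of them consists of a path through all its vertices and two more edges, one at each end of the path. Let the path have $\ell$ edges. Then either $\ell+2\le k$, or $G(x)$ contains a path with $k-1$ edges. The mean number of paths with $\ell$ edges is at most $2m\lambda^\ell$. So \eqref{dual} gives
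$$
\pi(E)\le2m\lambda^{k-1}+\sum_{\ell\ge1}2m\lambda^\ell\Bigl(\frac{n(\ell+1)}{m^2}\Bigr)^2\le C\Bigl(n\lambda^k+\frac1n\Bigr).
$$

\subsection{The competitors.}

We turn to (ii). We may assume $k\ge3$, and we have $k=O(\ln n)$. Theorem \ref{plant} is too wasteful here, because it uses isolated trees. We shall instead exchange trees that are attached to the rest of the graph.

Let $B$ consist of two vertices joined by three internally disjoint paths with $k+1$ edges each. It has more edges than vertices. A connected set $T$ of at most $k$ edges contains at most one of the two branch vertices. So $T$ is a path or three paths issuing from one vertex, and $|\partial T|\le3$. There are $O(k^3)$ such sets, and $|c_T|\le8$. Thus in \eqref{PQ}
$$
P=T_1+\dots+T_p,\qquad p=O(\ln^3n),\qquad u:=|P|=|Q|=O(\ln^4n).
$$

The systems $P$ and $Q$ also have the same numbers $a$ and $b$ of vertices in the first and second table. Indeed, every degree $q$ is $1$, $2$, or $3$, and so satisfies $q-\binom q2+\binom q3=1$. Summing over one table expresses its number of vertices through the numbers of stars with at most three edges.

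A \emph{frame} is a triple $\omega=(J,W,y)$. Here $J$ is a set of $u$ keys, $W$ consists of $a$ cells of $V_1$ and $b$ cells of $V_2$, and $y$ assigns values in $X$ to the keys outside $J$. Let $\nu$ be the uniform measure on frames. Let $\rho^P_\omega$ be the uniform measure on the points $x$ which agree with $y$ outside $J$ and whose keys in $J$ form a copy of $P$ with vertex set $W$. Define $\rho^Q_\omega$ in the same way. Lemma \ref{sym}, applied to the keys $J$ and the cells $W$, shows that
\begin{equation}\label{same}
\rho^P_\omega\text{ and }\rho^Q_\omega\text{ have the same $k$-dimensional projections.}
\end{equation}

An \emph{embedding} is a homomorphism that preserves positions and is injective on edges and on vertices. Let $Z(x)$ and $Z_i(x)$ count the embeddings of $P$ and of $T_i$ into $G(x)$, and put $z_i=m\lambda^{|T_i|}\ge\ln^{22}n$. The mixture $\int\rho^P_\omega\,d\nu$ places $P$ by uniformly random injections and leaves the other keys uniform. Hence
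\begin{equation}\label{bias}
\int\rho^P_\omega\,d\nu(\omega)=\frac{Z}{\bar Z}\,\mu,\qquad\text{where }\bar Z=\int Z\,d\mu .
\end{equation}
Since $a+b=u+p$ and $u^2=o(n)$,
\begin{equation}\label{barZ}
\bar Z=(1-o(1))\,n^um^{a+b-2u}=(1-o(1))\prod_{i=1}^pz_i .
\end{equation}

\subsection{Good frames.}

\begin{lemma}\label{frames}
There are $\eps=o(1)$ and a set $\mathcal G$ of frames with $\nu(\mathcal G)=1-o(1)$ such that $Z\le(1+\eps)\bar Z$ on the support of $\rho^P_\omega$ for every $\omega\in\mathcal G$.
\end{lemma}

\begin{proof}
Put $\sigma=\lceil\ln^2n\rceil$ and $\delta=1/(p\ln n)$. In this proof unused cells count as tree components. Call a component \emph{tame} if it has at most $\sigma$ vertices and at most one cycle. Let $\mathcal G$ be the set of frames such that
\begin{itemize}
\item[(a)] all components of $G(y)$ are tame;
\item[(b)] the cells of $W$ lie in different tree components of $G(y)$;
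\item[(c)] $Z_i(y)\le(1+\delta)z_i$ for all $i$.
\end{itemize}
We check that each condition fails with probability $o(1)$.

For (a), part (i) with $\pi=\mu$ and $k=n$ excludes components with two cycles. To bound the sizes, explore a component cell by cell. During the first $\sigma$ steps, each unrevealed key contains the current cell with conditional probability at most $1/(m-\sigma)$. If the component has more than $\sigma$ cells, these steps reveal at least $\sigma$ keys. The probability of this is at most
$$
\mathbb P\bigl(\mathrm{Bin}(n\sigma,1/(m-\sigma))\ge\sigma\bigr)\le e^{-c\sigma},
$$
which is small enough for a union bound over all cells.

For (b), the mean number of cycles is at most $\sum_\ell\lambda^\ell=O(1)$. So with probability $1-o(1)$ at most $\sigma^2$ cells lie outside tree components. The set $W$ is uniform, is independent of $y$, and has $O(\ln^4n)$ cells. This gives (b).

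For (c), note first that $T_i$ has at most $8N^4$ embeddings into a connected graph with $N$ vertices and at most one cycle. Indeed, an embedding is determined by the images of at most four vertices and by at most three paths between them, and two vertices are joined by at most two paths.

Fix $J$ and $i$. Let $Z^*(y)$ count the embeddings of $T_i$ into tame components of $G(y)$, so that $\E Z^*\le z_i$. Replace the value $y_e$ of a key $e$ by an independent copy $y'_e$. Let $w_e$ and $w'_e$ count, before and after the replacement, the embeddings into tame components which meet $y_e$ or $y'_e$. The other components do not change, so $Z^*$ changes by $w'_e-w_e$. The variables $w_e$ and $w'_e$ have the same law, and $w_e\le24\sigma^4$ because at most three components contribute. A tame component contains at most $\sigma$ keys and meets $y'_e$ with probability at most $\sigma/m$. Therefore $\sum_e\E w_e\le2\sigma z_i$. By the Efron--Stein inequality,
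$$
\operatorname{Var}Z^*\le\frac12\sum_e\E(w_e-w'_e)^2\le\sum_e\E w_e^2\le48\sigma^5z_i .
$$
Under (a) we have $Z_i(y)=Z^*(y)$. By Chebyshev's inequality, the probability that (a) holds and (c) fails is at most $48\sigma^5p\,\delta^{-2}\ln^{-22}n=O(1/\ln n)$.

Now let $\omega\in\mathcal G$ and let $x$ be in the support of $\rho^P_\omega$. By (a) and (b), adding $P$ to $G(y)$ creates $p$ trees with at most $(k+1)\sigma$ vertices each and changes no other component. Hence
$$
Z_i(x)\le Z_i(y)+8p(k+1)^4\sigma^4\le(1+2\delta)z_i ,
$$
because the added term is $O(\ln^{15}n)$ while $\delta z_i\ge c\ln^{18}n$. So $Z(x)\le\prod_iZ_i(x)\le e^{2/\ln n}\prod_iz_i$, and \eqref{barZ} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cuckoo}(ii)]
The measure $\int_{\mathcal G}\rho^P_\omega\,d\nu$ is at most $(Z/\bar Z)\mu$ by \eqref{bias}. By Lemma \ref{frames} it is concentrated on $\{Z\le(1+\eps)\bar Z\}$. So it is at most $(1+\eps)\mu$, and
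$$
\pi=\mu+\frac1{1+\eps}\int_{\mathcal G}\bigl(\rho^Q_\omega-\rho^P_\omega\bigr)\,d\nu(\omega)
$$
is a probability measure. It belongs to $\PP_k$ by \eqref{same}. Every point in the support of $\rho^Q_\omega$ contains $B$. Hence $\pi(E)\ge\nu(\mathcal G)/(1+\eps)=1-o(1)$.
\end{proof}

\section{Random formulas}

Consider formulas with $m$ variables and $n$ clauses, each clause being uniform among those with three literals on different variables. Following \cite{CGJ}, let $\mathrm{LST}_k(m)$ be the largest $n$ for which every $k$-wise independent distribution of the clauses gives an unsatisfiable formula with probability at most $1/3$. It is proved in \cite{CGJ} that $\mathrm{LST}_k(m)=\Omega(m^{1-1/k})$ for each fixed $k\ge2$.

\begin{theorem}
For every $k\ge2$ and $\eps>0$ there is $A$ with the following property. For all large $m$ and all $n\ge Am^{1-1/k}$, some $k$-wise independent distribution of $n$ clauses gives an unsatisfiable formula with probability at least $1-\eps$. Consequently, $\mathrm{LST}_k(m)=\Theta(m^{1-1/k})$.
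\end{theorem}

\begin{proof}
Independent clauses can always be added, so assume $n=\lceil Am^{1-1/k}\rceil$ with $A\ge1$. Regard a clause as an ordered triple of different variables, labelled by its three signs; the order is forgotten at the end. Lemmas \ref{sym} and \ref{conn} and Proposition \ref{parity} apply to labelled systems without change.

Take $B$ from Lemma \ref{girth} with $d=3$ and $\Delta=36$, so that $|B|\ge6|V(B)|$. With random signs, the mean number of satisfying assignments is at most $(2(7/8)^6)^{|V(B)|}<1$. Fix signs for which $B$ is unsatisfiable. The systems $P$ and $Q$ of \eqref{PQ} now depend only on $k$.

Let $T$ be a component of $P$ with $t\le k$ clauses, and let $Y_T$ count the components isomorphic to $T$ in a fully random formula. Since $n=o(m)$, a bounded set of variables is avoided by all other clauses with probability $1-o(1)$. So, as $m\to\infty$,
$$
\E Y_T=(1+o(1))\frac{n^tm^{1-t}}{8^t|\mathrm{Aut}\,T|},\qquad \E Y_T(Y_T-1)=(1+o(1))(\E Y_T)^2 .
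$$
Here $n^tm^{1-t}\ge A$. By Chebyshev's inequality, $Y_T\ge\E Y_T/2$ except with probability $4/\E Y_T+o(1)$. Hence for large $A$, some components form a copy of $P$ with probability at least $1-\eps$. At least $m-3n$ variables are unused. Replace $P$ by $Q$ and average over $\Gamma$, exactly as in the proof of Theorem \ref{plant}.
\end{proof}

\section{Concluding remarks}

The exchange of $P$ for $Q$ looks at all choices of a key at once. It is therefore unavailable when the functions are drawn independently, and Theorem \ref{indep} shows that for the greedy scheme this is more than a defect of the method.

\begin{question}
What are the thresholds for independent draws? In particular, does some constant $k$ suffice in that model for cuckoo hashing, or for maximum load $O(\log\log n)$?
\end{question}

For constant $k$ we have determined the exponent of the load up to a constant factor. Our lower bound on it depends on how small a dense system of girth greater than $k$ can be.

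\begin{question}
Let the worst-case maximum load for $d=2$ and fixed $k$ be $n^{\alpha_k+o(1)}$, if such an exponent exists. Does $k\alpha_k$ have a limit, and can it be found without solving the girth problem for graphs?
\end{question}

\end{document}
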